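\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{paralist}
\usepackage{xspace}

\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\dom}{{\sf dom}}
\newcommand{\ltw}{\textsc{ltw}\xspace}
\newcommand{\ltws}{\textsc{ltw}s\xspace}
\newcommand{\trans}{p \xrightarrow{f} (p_1,\dots,p_n)}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}

\title{Deciding Equivalence of Linear Tree-to-Word Transducers without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Boiret and Palenta that equivalence of
deterministic linear top-down tree-to-word transducers can be decided in
polynomial time. The transducers are run, unchanged, on a polynomial number of
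compressed test trees. The proof rests on two observations: it is enough to vary
two subtrees of a node at a time, and it is enough to keep three trees for each
pair of states. The only algorithm taken from the literature is the comparison of
two compressed words in a free group.
\end{abstract}

\section{Introduction}

Programs that print structured data often visit the fields of a record in an
order other than the one in which they are stored. A bibliography entry, for
instance, may have to appear in either of the following styles.
\begin{verbatim}
    <author>: <title> (<year>)
    <year>. <title>, by <author>
\end{verbatim}
Deterministic linear tree-to-word transducers (\ltws) model such programs. They
read a tree from the root down and translate each subtree once, in an order
chosen by the current rule.

Two \ltws may compute the same function although they choose different orders,
and this is what makes them hard to compare. Boiret and Palenta~\cite{BP16}
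proved that equivalence is nevertheless decidable in polynomial time. They bring
both transducers into a partial normal form in which equivalent transducers use
the same orders, and then reduce to the equivalence of morphisms on a
context-free language.

In this paper we prove the same theorem without aligning the orders. In
Section~\ref{sec_transducer} we express the agreement of two transducers by
equations in the free group. In Section~\ref{sec_test} we show that an equation
holds at a node as soon as it holds whenever at most two subtrees differ from
fixed ones, and that three sample trees can stand in for all inputs of a pair of
states. One induction on the input tree then yields a test set of polynomial
size. There is no restriction on the alphabets or on the ranks of the symbols.

\textbf{Related Work.}
For order-preserving transducers, Staworko et al.~\cite{SLLN09} reduced
equivalence to the morphism problem, which Plandowski~\cite{Pla94} had solved in
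polynomial time. Boiret~\cite{Boi16} described the order differences between
equivalent \ltws, and~\cite{BP16} builds on that description. Seidl, Maneth and
Kemper~\cite{SMK18} proved decidability for copying transducers and gave a
randomized polynomial algorithm for linear ones over alphabets of bounded rank.

The closest work, and the simplest earlier proof that we know of, is by L\"obel,
Luttenberger and Seidl~\cite{LLS20}. They keep the plan of~\cite{BP16} but work
in the free group. They compute which states have their outputs in a coset of a
cyclic subgroup, reorder the rules accordingly, and prove that equivalent ordered
transducers use the same orders. They conclude with Plandowski's test sets for
context-free languages and Lohrey's algorithm for compressed words~\cite{Loh06}.
Of these steps we retain only Lohrey's algorithm. In particular, we compute no
periods or primitive roots, and we do not assume the order-preserving case.

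Several of our ideas have precedents. The passage to the free group is taken
from~\cite{Pla94,LLS20}. That a change of order forces commutation is central
to~\cite{Boi16,BP16,LLS20}. Our samples of length $0$, $1$, $2$ and $3$ mirror
the four kinds of abstract values in~\cite{LLS20}: empty set, singleton, coset of
a cyclic subgroup, whole group. We grow them in the way bases of vector spaces
are grown in~\cite{Sei90,SMK18}. Test inputs that deviate in few places from
fixed ones go back to test sets for grammars~\cite{KPR95,Pla94}, and were used
for order-preserving transducers in~\cite{MHK17}. A similar idea occurs in
identity testing for sums of read-once branching programs~\cite{GKST17}.

\section{Preliminaries}\label{sec_prelim}

We consider finite trees over a ranked alphabet $\Sigma$. A \emph{context} $C$ is
a tree in which exactly one leaf is a hole $\square$, and $C[t]$ is the result of
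filling the hole with $t$.

Let $\Delta$ be an alphabet and $F$ the free group on $\Delta$, with identity
$\varepsilon$. We regard $\Delta^*$ as a submonoid of $F$. Commutation is
transitive on the nontrivial elements of $F$:
\begin{equation}\label{eq_ct}
\text{if $y\neq\varepsilon$ commutes with $z_1$ and with $z_2$, then $z_1$ and $z_2$ commute.}
\end{equation}
Indeed, the subgroup generated by $y,z_1,z_2$ is free and has a nontrivial
centre, so it is cyclic (see~\cite[Chapter~I]{LS77}).

A \emph{straight-line program} (SLP) is an acyclic context-free grammar with one
production for each non-terminal. Each non-terminal thus derives a single word,
possibly of exponential length.

\begin{theorem}[Lohrey~\cite{Loh06}; see also~\cite{Sch08}]\label{thm_slp}
Given two SLPs over $\Delta\cup\Delta^{-1}$, one can decide in polynomial time
whether they derive words that are equal in $F$.
\end{theorem}

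The alphabet may be part of the input, since mapping its $i$-th letter to
$a^iba^{-i}$ embeds $F$ in the free group on $a,b$. An SLP for the inverse of a
word is obtained by reversing all productions and inverting all letters. Hence we
can also compare products of compressed words and their inverses.

\section{Linear Tree-to-Word Transducers}\label{sec_transducer}

We use the model of~\cite{BP16}. An \ltw $M$ has a finite set of states, an axiom
$u\,q_0(x)\,v$ with $u,v\in\Delta^*$, and, for each state $q$ and each
$f\in\Sigma$ of rank $n$, at most one rule
\[
q,f \rightarrow u_0\, q_1(x_{\sigma(1)})\, u_1 \cdots q_n(x_{\sigma(n)})\, u_n .
\]
Here the $q_i$ are states, $\sigma$ is a permutation of $\{1,\dots,n\}$, and the
$u_i$ are words over $\Delta$. All words may be given by SLPs. The rule defines
\[
\sem M_q(f(t_1,\dots,t_n)) =
u_0\, \sem M_{q_1}(t_{\sigma(1)})\, u_1 \cdots \sem M_{q_n}(t_{\sigma(n)})\, u_n ,
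\]
and the value is undefined if a needed rule is missing. We set
$\sem M(t)=u\,\sem M_{q_0}(t)\,v$, and write $\dom(q)$ and $\dom(M)$ for the
domains of $\sem M_q$ and $\sem M$. Two \ltws $M$, $M'$ \emph{agree} on $t$ if
$\sem M(t)=\sem{M'}(t)$. They are \emph{equivalent} if $\sem M=\sem{M'}$ as
partial functions.

\begin{example}\label{ex_main}
Fix a word $w$. Let $M$ and $M'$ have axioms $q_0(x)$ and $q_0'(x)$ and rules
\[
q_0,h\rightarrow q_1(x_1)\,a\,q_2(x_2), \qquad
q_0',h\rightarrow a\,q_2(x_2)\,q_3(x_1),
\]
where $q_1,f\rightarrow ab\,q_1(x_1)$, $q_2,f\rightarrow w\,q_2(x_1)$,
$q_3,f\rightarrow ba\,q_3(x_1)$, and $q_k,g\rightarrow\varepsilon$ for $k=1,2,3$.
On $h(f^i(g),f^j(g))$ they produce $(ab)^iaw^j$ and $aw^j(ba)^i$. For $w=ba$ they
are equivalent. For $w=c$ they agree exactly when $i=0$ or $j=0$.
\end{example}

The states with non-empty domain are found in polynomial time by repeatedly
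marking a state that has a rule calling only marked states. We delete all other
states and the rules that mention them. If an initial state is deleted, then the
transducers are equivalent exactly when both initial states are. From now on we
fix two \ltws $M$, $M'$ in which every state has a non-empty domain.

\subsection{Co-reachable Pairs and Their Equations}

The set $P$ of \emph{co-reachable pairs} is the least set that contains the pair
$p_0=(q_0,q_0')$ of initial states and is closed under the following step.
Suppose $p=(q,q')\in P$ and both $q$ and $q'$ have a rule for $f$, of rank $n$.
Then $P$ contains, for each $i$, the pair $p_i$ of states that these two rules
apply to $x_i$. We call $\trans$ a \emph{transition}. Note that the $p_i$ are
numbered in the order of the input. Pairs and transitions are computed in
polynomial time by a graph search.

\begin{lemma}\label{lem_dom}
We have $\dom(M)=\dom(M')$ if and only if, for all $(q,q')\in P$, the states $q$
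and $q'$ have rules for the same symbols. In that case $\dom(q)=\dom(q')$ for all
$(q,q')\in P$.
\end{lemma}

We may therefore assume that the domains are equal. For $p=(q,q')\in P$ we write
\[
\dom(p)=\dom(q),\qquad \sem t_p=\sem M_q(t),\qquad \sem t'_p=\sem{M'}_{q'}(t).
\]
The \emph{contexts of} a pair are defined inductively. The hole $\square$ is a
context of $p_0$. If $C$ is a context of $p$, $\trans$ is a transition, and
$s_j\in\dom(p_j)$ for $j\ne i$, then
$C[f(s_1,\dots,s_{i-1},\square,s_{i+1},\dots,s_n)]$ is a context of $p_i$.

\begin{definition}
An \emph{equation} is a pair $(\alpha,\beta)\in F\times F$. A tree $t\in\dom(p)$
\emph{satisfies} it at $p$ if $\sem t'_p=\alpha\,\sem t_p\,\beta$.
\end{definition}

If only one subtree $t$ of an input varies, and it is read by the pair $p$, then
by linearity the two outputs have the form $u\sem t_pv$ and $u'\sem t'_pv'$ with
fixed words $u,v,u',v'$. The orders of the rules affect only these four words.
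The condition $u'\sem t'_pv'=\alpha\, u\sem t_pv\,\beta$ says that $t$ satisfies
$(u'^{-1}\alpha u,\ v\beta v'^{-1})$. This proves both parts of the next lemma,
the first with $\alpha=\beta=\varepsilon$.

\begin{lemma}\label{lem_fix}\leavevmode
\begin{compactenum}
\item For each context $C$ of $p$ there is an equation $E_C$ such that, for all
$t\in\dom(p)$, $M$ and $M'$ agree on $C[t]$ if and only if $t$ satisfies $E_C$
at $p$.
\item Fix a transition $\trans$, an index $i$, trees $s_j\in\dom(p_j)$ for
$j\neq i$, and an equation $E$. There is an equation $E'$ such that, for all
$s_i\in\dom(p_i)$, the tree $f(s_1,\dots,s_n)$ satisfies $E$ at $p$ if and only
if $s_i$ satisfies $E'$ at $p_i$.
\end{compactenum}
\end{lemma}

\section{A Polynomial Test Set}\label{sec_test}

In this section we construct a small set of trees on which $M$ and $M'$ must
differ if they differ at all. We first bound the number of subtrees that have to
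vary together, and then the number of values that each subtree has to take.

\subsection{Varying Two Subtrees at a Time}

Example~\ref{ex_main} with $w=c$ shows that varying one subtree at a time is not
enough. Varying two is enough, whatever the rank and the two orders are.

\begin{lemma}\label{lem_two}
Let $\trans$ be a transition and $d_i,t_i\in\dom(p_i)$ for $1\le i\le n$. For
$I\subseteq\{1,\dots,n\}$, let $t_I$ be the tree with root $f$ whose $i$-th
subtree is $t_i$ if $i\in I$ and $d_i$ otherwise. An equation that is satisfied
at $p$ by all $t_I$ with $|I|\le2$ is satisfied by $f(t_1,\dots,t_n)$.
\end{lemma}

The reason is that replacing $d_i$ by $t_i$ contributes a group element
$\gamma_i$, and that these contributions multiply in the order of the rule.
Single replacements show that both sides of the equation have the same
$\gamma_i$. Double replacements show that $\gamma_i$ and $\gamma_j$ commute
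wherever the two orders disagree.

\begin{example}
In Example~\ref{ex_main}, both transducers map $h(g,g)$ to $a$. Replacing the
first $g$ by $f(g)$ multiplies this on the left by $\gamma_1=ab$, and replacing
the second multiplies it by $\gamma_2=awa^{-1}$. After both replacements, $M$
produces $\gamma_1\gamma_2a$ and $M'$ produces $\gamma_2\gamma_1a$.
\end{example}

\subsection{Keeping Three Trees per Pair}

A tree that satisfies one equation satisfies a second one exactly when its output
$y$ in $M$ solves an identity of the form $\lambda y=y\mu$. For such identities,
at most three values of $y$ carry all the information.

\begin{definition}
A list of elements of $F$ is \emph{independent} if
\begin{compactitem}
\item it has at most one entry, or
\item it is $(y_1,y_2)$ with $y_1\neq y_2$, or
\item it is $(y_1,y_2,y_3)$, where $y_2y_1^{-1}$ and $y_3y_1^{-1}$ do not commute.
\end{compactitem}
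An element $y$ \emph{depends} on an independent list $L$ if appending $y$ to $L$
gives a list that is not independent.
\end{definition}

Thus nothing depends on the empty list, and everything depends on an independent
list of length three.

\begin{lemma}\label{lem_three}
Let $y$ depend on the independent list $L$, and let $\lambda,\mu\in F$. If
$\lambda z=z\mu$ for all entries $z$ of $L$, then $\lambda y=y\mu$.
\end{lemma}

We now collect trees with independent outputs, greedily and from the bottom up.

\begin{algo}\label{algo_sample}
Keep for each $p\in P$ a list $S_p$ of trees of $\dom(p)$, its \emph{sample},
which is initially empty.
\begin{compactitem}
\item A \emph{candidate} of $p$ is a tree $f(s_1,\dots,s_n)$ such that $\trans$
is a transition, each $s_i$ is in $S_{p_i}$, and for at most two indices $i$ the
tree $s_i$ is not the first entry of $S_{p_i}$.
\item While some pair $p$ has a candidate $t$ such that $\sem t_p$ does not
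depend on the list $(\sem s_p)_{s\in S_p}$, append $t$ to $S_p$.
\end{compactitem}
\end{algo}

The lists of outputs stay independent, so the algorithm stops after at most
$3|P|$ additions. From now on, samples and candidates are those at termination.
They have the following properties.
\begin{compactenum}[(a)]
\item The output $\sem t_p$ of each candidate $t$ of $p$ depends on
$(\sem s_p)_{s\in S_p}$. This is the stopping condition.
\item Each tree in $S_p$ is a candidate of $p$. It was one when it was added, and
lists only grow at their ends.
\item No sample is empty. Otherwise take a smallest tree $f(t_1,\dots,t_n)$ in
the domain of a pair $p$ with empty sample. The pairs $p_i$ reading its subtrees
have non-empty samples, so $p$ has a candidate, contradicting~(a).
\end{compactenum}
We denote the first entry of $S_p$ by $d_p$.

\subsection{Testing Equivalence in Polynomial Time}

It remains to place the candidates in complete input trees. We choose one context
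$C_p$ of each pair $p$ by a breadth-first search from $C_{p_0}=\square$. When a
pair $p_i$ is first reached, through a transition $\trans$, we put
\[
C_{p_i}=C_p[f(d_{p_1},\dots,d_{p_{i-1}},\square,d_{p_{i+1}},\dots,d_{p_n})].
\]
The \emph{test set} is
\[
T=\{\,C_p[t] \mid p\in P,\ t\text{ is a candidate of }p\,\}\subseteq\dom(M).
\]
A transition of rank $n$ gives at most $1+2n+4\binom n2=2n^2+1$ candidates. So
$|T|\le m(2r^2+1)$, where $m$ is the number of transitions and $r$ is their
largest rank.

\begin{theorem}\label{thm_test}
Two \ltws with the same non-empty domain are equivalent if and only if they agree
on their test set $T$.
\end{theorem}

\begin{example}
In Example~\ref{ex_main} with $w=ba$ or $w=c$, the pairs $(q_1,q_3)$ and
$(q_2,q_2)$ both get the sample $(g,f(g))$. The candidate $f(f(g))$ is not added,
as a word commutes with its square. The contexts of these pairs are
$h(\square,g)$ and $h(g,\square)$. Hence $T$ consists of the six trees
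$h(f^i(g),f^j(g))$ with $i+j\le2$. For $w=ba$ all six tests succeed. For $w=c$
the tree $h(f(g),f(g))$ gives $abac$ and $acba$.
\end{example}

The whole procedure consists of three steps.
\begin{compactenum}
\item Compute the co-reachable pairs and compare the domains.
\item Compute the samples by Algorithm~\ref{algo_sample}, and the contexts $C_p$.
\item Compare the outputs of $M$ and $M'$ on each tree of $T$.
\end{compactenum}
The trees involved can be exponentially large, but each is assembled by one rule
from pieces built earlier. Their outputs therefore have small SLPs, and we obtain
the main theorem.

\begin{theorem}\label{thm_main}
Whether two given \ltws are equivalent can be decided in polynomial time.
\end{theorem}

\section{Conclusion}

Equivalence of \ltws can be decided by evaluating them on $O(mr^2)$ compressed
trees, and a failed test is a counterexample. The orders of the rules matter only
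in Lemma~\ref{lem_two}, which holds in every group.

The rest of the argument uses only property~\eqref{eq_ct} and
Theorem~\ref{thm_slp}. It therefore applies unchanged to outputs in the free
group, as considered in~\cite{LLS20}. More generally, it applies to outputs in
any fixed finitely generated group that satisfies~\eqref{eq_ct} and has a
polynomial-time compressed word problem, for example a torsion-free hyperbolic
group~\cite{HLS19}. Lemmas~\ref{lem_fix} and~\ref{lem_two} both use that each
subtree is translated once. It would be interesting to know whether they have
counterparts for transducers that make a bounded number of copies.

\appendix

\section{Proof of Lemma~\ref{lem_dom}}
\begin{lem}
We have $\dom(M)=\dom(M')$ if and only if, for all $(q,q')\in P$, the states $q$
and $q'$ have rules for the same symbols. In that case $\dom(q)=\dom(q')$ for all
$(q,q')\in P$.
\end{lem}
\begin{proof}
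If the condition on rules holds, induction on $t$ shows for all $(q,q')\in P$
that $t\in\dom(q)$ if and only if $t\in\dom(q')$.

Conversely, recall that no state has an empty domain. So $q$ has a rule for $f$
exactly when some tree of $\dom(q)$ has root $f$, and the $i$-th subtrees of
these trees form the domain of the state applied to $x_i$. Hence
$\dom(q)=\dom(q')$ implies that $q$ and $q'$ have rules for the same symbols, and
equality of domains passes along the transitions from $p_0$ to all of $P$.
\end{proof}

\section{Proof of Lemma~\ref{lem_two}}
\begin{lem}
Let $\trans$ be a transition and $d_i,t_i\in\dom(p_i)$. Let $t_I$ have root $f$
and $i$-th subtree $t_i$ if $i\in I$ and $d_i$ otherwise. An equation that is
satisfied at $p$ by all $t_I$ with $|I|\le2$ is satisfied by $f(t_1,\dots,t_n)$.
\end{lem}
\begin{proof}
Let $(\alpha,\beta)$ be the equation, and put $W(I)=\alpha\sem{t_I}_p\,\beta$ and
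$W'(I)=\sem{t_I}'_p$. These agree for $|I|\le2$, so we can define
\[
\gamma_i=W(\{i\})\,W(\emptyset)^{-1}=W'(\{i\})\,W'(\emptyset)^{-1}.
\]
Let $I\ne\emptyset$, and let $i$ be the element of $I$ whose variable comes first
in the rule of $M$. For $J\subseteq I\setminus\{i\}$ we have
\[
W(J)=u\,\sem{d_i}_{p_i}\,v_J,\qquad W(J\cup\{i\})=u\,\sem{t_i}_{p_i}\,v_J,
\]
where $u$ does not depend on $J$, because no variable of $J$ precedes $x_i$. So
$W(J\cup\{i\})\,W(J)^{-1}$ does not depend on $J$, and it equals its value
$\gamma_i$ at $J=\emptyset$. In particular $W(I)=\gamma_i\,W(I\setminus\{i\})$.
The same argument applies to $W'$ and the rule of $M'$. By induction on $|I|$,
\[
W(I)=\Bigl(\prod_{i\in I}\gamma_i\Bigr)W(\emptyset)
\qquad\text{and}\qquad
W'(I)=\Bigl(\prod_{i\in I}\gamma_i\Bigr)W(\emptyset),
\]
where the first product is taken in the order of the rule of $M$ and the second
in the order of the rule of $M'$.

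If $x_i$ and $x_j$ occur in opposite orders in the two rules, then
$W(\{i,j\})=W'(\{i,j\})$ gives $\gamma_i\gamma_j=\gamma_j\gamma_i$. Bubble sort
turns the first order into the second by swapping only adjacent pairs of this
kind. Hence the two products are equal for $I=\{1,\dots,n\}$.
\end{proof}

\section{Proof of Lemma~\ref{lem_three}}
\begin{lem}
Let $y$ depend on the independent list $L$, and let $\lambda,\mu\in F$. If
$\lambda z=z\mu$ for all entries $z$ of $L$, then $\lambda y=y\mu$.
\end{lem}
\begin{proof}
The list $L$ has a first entry $y_1$, and $\mu=y_1^{-1}\lambda y_1$. So an
element $z$ solves $\lambda z=z\mu$ if and only if $\lambda$ commutes with
$zy_1^{-1}$.
\begin{compactitem}
\item If $L=(y_1)$, then $y=y_1$.
\item If $L=(y_1,y_2)$, then $y_2y_1^{-1}\neq\varepsilon$ commutes with $\lambda$
and with $yy_1^{-1}$. By~\eqref{eq_ct}, $\lambda$ commutes with $yy_1^{-1}$.
\item If $L=(y_1,y_2,y_3)$, then $\lambda$ commutes with $y_2y_1^{-1}$ and
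$y_3y_1^{-1}$, which do not commute with each other. By~\eqref{eq_ct},
$\lambda=\varepsilon$, so $\lambda$ commutes with $yy_1^{-1}$.\qedhere
\end{compactitem}
\end{proof}

\section{Proof of Theorem~\ref{thm_test}}
\begin{thm}
Two \ltws with the same non-empty domain are equivalent if and only if they agree
on their test set $T$.
\end{thm}
\begin{proof}
Equivalent transducers agree on $T$. Conversely, assume that $M$ and $M'$ agree
on $T$. Call $t\in\dom(p)$ \emph{covered} at $p$ if it satisfies every equation
that all trees of $S_p$ satisfy at $p$.

\emph{Every candidate $t$ of $p$ is covered.}
Let $(\alpha_0,\beta_0)$ be the equation of the context $C_p$ from
Lemma~\ref{lem_fix}(1). By assumption all candidates of $p$ satisfy it, and
by~(b) these include the trees of $S_p$. So a candidate $s$ satisfies a further
equation $(\alpha,\beta)$ if and only if
$\alpha\sem s_p\beta=\alpha_0\sem s_p\beta_0$, that is,
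\[
(\alpha_0^{-1}\alpha)\,\sem s_p=\sem s_p\,(\beta_0\beta^{-1}).
\]
If this holds for all $s\in S_p$, then it holds for $s=t$ by~(a) and
Lemma~\ref{lem_three}.

\emph{Every tree $t\in\dom(p)$ is covered.}
We use induction on $t$, for all $p$ at once. Let $t=f(t_1,\dots,t_n)$ with
transition $\trans$, and let $E$ be an equation satisfied by all trees of $S_p$.
We have just seen that all candidates of $p$ satisfy $E$. Each $t_i$ is covered
at $p_i$ by induction, so Lemma~\ref{lem_fix}(2) gives the following.
\begin{quote}
Fix $s_j\in\dom(p_j)$ for $j\ne i$. If $f(s_1,\dots,s_n)$ satisfies $E$ for all
$s_i\in S_{p_i}$, then it satisfies $E$ for $s_i=t_i$.
\end{quote}
Let $I\subseteq\{1,\dots,n\}$ with $|I|\le2$, and fix $s_j=d_{p_j}$ for
$j\notin I$. For every choice of $s_i\in S_{p_i}$, $i\in I$, the tree
$f(s_1,\dots,s_n)$ is a candidate and thus satisfies $E$. Apply the displayed
statement to the positions of $I$, one after the other. It shows that $E$ is
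still satisfied when $s_i=t_i$ for all $i\in I$. By Lemma~\ref{lem_two}, with
$d_i=d_{p_i}$, the tree $t$ satisfies $E$.

Finally, $C_{p_0}=\square$, so $S_{p_0}\subseteq T$ by~(b), and all trees of
$S_{p_0}$ satisfy the equation $E_\square$. As every tree of $\dom(p_0)$ is
covered, every such tree satisfies $E_\square$. By Lemma~\ref{lem_fix}(1), $M$
and $M'$ agree on their whole domain.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}}
\begin{thm}
Whether two given \ltws are equivalent can be decided in polynomial time.
\end{thm}
\begin{proof}
Empty domains were dealt with in Section~\ref{sec_transducer}. In the remaining
case the three steps are correct by Lemma~\ref{lem_dom} and
Theorem~\ref{thm_test}. If $N$ is the size of the input, then $|P|,m\le N^2$ and
$r\le N$, and the first step takes polynomial time.

For the other two steps we store a candidate as a transition together with
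pointers into the samples, and we keep all outputs in one SLP. It starts with the
SLPs of the input, if there are any, and is extended as follows.
\begin{compactitem}
\item For each tree $t=f(s_1,\dots,s_n)$ added to $S_p$ we add non-terminals for
$\sem t_p$ and $\sem t'_p$. Their productions are the right-hand sides of the two
rules, with the call on $x_i$ replaced by the existing non-terminal for
$\sem{s_i}_{p_i}$ or $\sem{s_i}'_{p_i}$. A candidate under inspection gets two
temporary non-terminals in the same way.
\item For each $p$ we add non-terminals for the words $u_p,v_p$ that $M$ produces
before and after the hole of $C_p$, and likewise for $M'$. For $p_0$ these are
the words of the axiom. If $C_{p_i}$ extends $C_p$, then $u_{p_i}=u_pu$ and
$v_{p_i}=vv_p$. Here $u$ and $v$ are the parts of the rule before and after the
call on $x_i$, with the call on each $x_j$ replaced by the non-terminal for
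$\sem{d_{p_j}}_{p_j}$.
\end{compactitem}
This adds $O(|P|)$ productions, each of length $O(N)$.

Algorithm~\ref{algo_sample} makes at most $3|P|+1$ passes over at most
$m(2r^2+1)$ candidates. Each dependence test needs at most one equality test
between products of at most four stored words or their inverses. The last step
compares $u_p\sem t_pv_p$ with the corresponding word for $M'$, once for each
pair $p$ and candidate $t$ of $p$. By Theorem~\ref{thm_slp}, each of these
polynomially many comparisons takes polynomial time.
\end{proof}

\end{document}
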